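# Affine surfaces with $AK(S)=\mathbb C$: embeddings and cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandman and Makar-Limanov determined which smooth affine surfaces with $AK(S)=\mathbb C$ are hypersurfaces, and showed that the cylinders over these differ from the cylinders over the others. We extend both results to the whole class. We prove that every smooth affine surface with a nontrivial $\mathbb C^+$-action embeds into $\mathbb C^4$. This gives the embedding dimension of every smooth surface with $AK(S)=\mathbb C$. For two such surfaces we prove the equivalence of the following conditions: 1. $S\times\mathbb C^n\cong S'\times\mathbb C^n$ for some $n$; 2. $S\times\mathbb C^2\cong S'\times\mathbb C^2$; 3. there is an isomorphism of Picard groups which preserves the canonical class and, up to sign, a distinguished generator of the torsion subgroup. The condition on the generator cannot be dropped. We also list all the classes which occur.

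## 1. Introduction

This paper is about smooth complex affine surfaces with many $\mathbb C^+$-actions. The invariant $AK(S)$ consists of the regular functions killed by every locally nilpotent derivation of $\mathcal O(S)$. Let $\mathcal A$ be the class of smooth affine surfaces with $AK(S)=\mathbb C$. As in [BML1], we call $S\times\mathbb C^n$ a cylinder over $S$, and we call two surfaces *equivalent* if the cylinders over them are isomorphic for some $n$.

We answer two questions.

*What is the smallest affine space containing a given $S\in\mathcal A$ as a closed subvariety?*

*Which surfaces from $\mathcal A$ are equivalent?*

Bandman and Makar-Limanov [BML1] treated the subclass $\mathcal H$ of surfaces $\{xy=p(z)\}$, where $p$ has simple roots. They proved that $S\in\mathcal A$ is a hypersurface if and only if $S\in\mathcal H$, if and only if its canonical class is trivial. They deduced that no surface from $\mathcal H$ is equivalent to a surface from $\mathcal A\setminus\mathcal H$. Daigle and Kolhatkar [DK] later extended the description from hypersurfaces to complete intersections.

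Any smooth affine surface embeds into $\mathbb C^5$ ([Ka], [Sr]), and some do not embed into $\mathbb C^4$ ([BMS]). For $\mathcal A\setminus\mathcal H$, embeddings into $\mathbb C^4$ were known in particular cases, such as the example in [BML1] and the complement of a conic in $\mathbb P^2$ ([Fr]). The general construction of [Du2] uses spaces of growing dimension. We show that $\mathbb C^4$ always suffices, and that one $\mathbb C^+$-action is enough for this.

The second question goes back to Danielewski ([D], see also [Fi]). Flenner, Kaliman and Zaidenberg ([FKZ1], [FKZ2]) for reduced fibers, and Dubouloz ([Du3], Theorem 13) in general, decided when $S\times\mathbb C$ and $S'\times\mathbb C$ are isomorphic *over the base* of given line pencils. Such an isomorphism preserves the multiplicities of all fiber components, whereas an arbitrary one need not. The evident invariants of a cylinder are its Picard group and canonical class, which suggests the following guess.

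**Conjecture.** *Two surfaces from $\mathcal A$ are equivalent if some isomorphism of their Picard groups matches the canonical classes.*

This is false, and we show that exactly one more invariant is needed. For coprime $d$ and $j$ consider the $\mathbb Q$-homology plane (see [MM])
$$S_{d,j}=\{\xi\eta=u^d-1\}/\mu_d,\qquad (\xi,\eta,u)\mapsto(\varepsilon\xi,\varepsilon^{-1}\eta,\varepsilon^ju).$$
It belongs to $\mathcal A$, and its Picard group is cyclic of order $d$, generated by the canonical class. Nevertheless $S_{5,1}\times\mathbb C^n\not\cong S_{5,2}\times\mathbb C^n$ for every $n$.

## 2. Definitions and related notions

**Definition.** A *line pencil* on $S$ is a morphism to a smooth curve with general fiber $\mathbb C$. A fiber is *singular* if it is reducible or non-reduced. We denote by $\mathcal B$ the class of smooth affine surfaces with a surjective line pencil $x:S\to\mathbb C$ which has no singular fibers over $\mathbb C^*$.

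We use three known facts.

**I.** The quotient map of a nontrivial $\mathbb C^+$-action on a smooth affine surface is a line pencil over a smooth affine curve ([Fi]). Each fiber of a line pencil on such a surface is a disjoint union of affine lines, with multiplicities ([Mi], Ch. 3, Lemma 1.4.2). Away from the singular fibers the pencil is Zariski locally trivial ([KM]).

**II.** A smooth affine surface $S\not\cong\mathbb C^*\times\mathbb C$ belongs to $\mathcal A$ if and only if it can be completed by a *zigzag*, that is, a normal crossing chain of smooth rational curves. In this case the completion can be chosen with a $\mathbb P^1$-fibration $x$ over $\mathbb P^1$ such that the zigzag consists of the irreducible fiber over $\infty$, a section $D$, and a chain inside the fiber over $0$ ([G], [Ber], [Du1]). In particular $\mathcal A\subset\mathcal B$.

**III.** Let $G$ be a finite group. Consider the group generated by the classes of quasi-projective $G$-varieties, with the relations $[V]=[C]+[V\setminus C]$ for closed invariant $C\subset V$. It is also presented by the classes of smooth projective $G$-varieties, with the relations $[\emptyset]=0$ and $[V']-[E]=[V]-[C]$. Here $V'$ is the blow-up of a smooth invariant $C\subset V$, and $E$ is the exceptional divisor ([Bi], §7).

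Let $S\in\mathcal B$ and fix a pencil $x$ as in the definition. By I, $\mathcal O(S)[1/x]=\mathbb C[x^{\pm1},y]$ for some $y$. Write
$$(x)=\sum_{i=1}^q m_iF_i,\qquad (x^{-1}dx\wedge dy)=\sum_{i=1}^q k_iF_i .$$
Then $\operatorname{Pic}S=\mathbb Z^q/\mathbb Zm$, and the canonical class is the class of $k$. The torsion subgroup is cyclic of order $d=\gcd(m_1,\dots,m_q)$. It has the distinguished generator
$$\tau(S)=\sum (m_i/d)F_i .$$

**Definition.** Let $m,k\in\mathbb Z^q$, with all $m_i>0$ and $d=\gcd(m_i)$. Let $g\ge0$ be such that the image of $k$ in $\mathbb Z^q/\mathbb Z(m/d)$ is $g$ times a primitive vector, with $g=0$ if this image is zero. Then $k\in\kappa\, m/d+g\mathbb Z^q$ for some integer $\kappa$. The *type* of $(m,k)$, or of $S$, is
$$(q,\ d,\ g,\ \pm\kappa \bmod \gcd(d,g)).$$

The type depends only on the group $\mathbb Z^q/\mathbb Zm$ together with the classes of $k$ and $\pm m/d$.

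In Section 3 we prove the embedding theorem (Theorem 1). In Section 4 we prove that two surfaces from $\mathcal B$ are equivalent if and only if they have the same type, and that $n=2$ then suffices (Theorem 2). In Section 5 we find the types which occur in $\mathcal A$ (Theorem 3).

We use the following notation:

$K(S)$ – the canonical class;

$(f)$, $(\omega)$ – the divisors of a function and of a form;

$\mu_a$ – the group of $a$-th roots of unity; a function has *weight* $l$ if $\varepsilon\in\mu_a$ multiplies it by $\varepsilon^l$;

$\mathbf 1$ – the vector $(1,\dots,1)$;

*lnd* – a locally nilpotent derivation.

## 3. Embeddings of surfaces with a $\mathbb C^+$-action

**Proposition 1.** *Let $F$ be a fiber component of a line pencil on a smooth affine surface $S$. Let $f$ be a function on the base which vanishes along $F$ to order $m>0$. Then the completion of $\mathcal O(S)$ along $F$ can be written as $\mathbb C[z][[s]]$, with $f=s^m$.*

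*Proof of Proposition 1.* The conormal bundle of $F\cong\mathbb C$ is trivial. Lift a generator of it to $s$, and a coordinate on $F$ to $z$. The map from $\mathbb C[z][[s]]$ to the completion is bijective on associated graded rings, so it is bijective. No other component of $(f)$ meets $F$, so $f/s^m$ is a unit. It is a nonzero constant modulo $s$, hence an $m$-th power. Absorb its root into $s$. $\square$

**Theorem 1.** *Every smooth affine surface with a nontrivial $\mathbb C^+$-action is isomorphic to a closed subvariety of $\mathbb C^4$.*

*Proof of Theorem 1.* We find three functions which embed the complement of finitely many fibers and are finite on these fibers. The fourth function comes from the next lemma.

**Lemma 1.** *Let $B\subset A$ be finitely generated complex domains, with $A$ normal. Let $0\ne p\in B$ satisfy $B[1/p]=A[1/p]$. Assume that $A/pA$ is a finite $B$-module, and that it is generated as a $B$-algebra by one element $h_0\in A$. Then $A=B[h]$ for some $h$.*

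*Proof of Lemma 1.* Let $\bar B\subset A$ be the normalization of $B$. The morphism $\operatorname{Spec}A\to\operatorname{Spec}\bar B$ is birational and quasi-finite, so it is an open embedding by Zariski's Main Theorem. The complement $E$ of the image lies in $\{p=0\}$. The subscheme $\operatorname{Spec}A/p^2A$ is finite over $B$, so it is closed in $\operatorname{Spec}\bar B$. Therefore
$$\bar B/p^2\bar B=A/p^2A\times B',$$
where $B'$ is supported on $E$. Lift $(ph_0,1)$ to $e\in\bar B$ and put $h=e/p$. Then $h\in A$ and $h\equiv h_0\pmod{pA}$.

Since $e=ph$ and $e=1$ on $E$, the image of $\operatorname{Spec}\bar B[h]$ misses $E$. Hence $\bar B[h]=A$, and $M=A/B[h]$ is a finite $B[h]$-module. It is killed by a power of $p$, because $M[1/p]=0$. Also $M=pM$, because $B[h]$ maps onto $A/pA$. So $M=0$. $\square$

Let $A=\mathcal O(S)$, let $\partial\ne0$ be an *lnd*, and let $A_0=\ker\partial$. Take $y\in A$ with $0\neq\partial y\in A_0$, so that $A[1/\partial y]=A_0[1/\partial y][y]$. Take $x\in A_0$ such that $A_0$ is finite over $\mathbb C[x]$. Let $w\in A_0$ be a primitive element of the corresponding field extension, with minimal polynomial $\Phi$.

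There is a non-constant $p\in\mathbb C[x]$ such that, for $\Lambda=\mathbb C[x,1/p]$, we have $A[1/p]=\Lambda[w,y]$ and $\Theta\Phi'\equiv1\pmod\Phi$ for some $\Theta\in\Lambda[Z]$.

**Lemma 2.** *There is $y'\in A$ such that $A[1/p]=\Lambda[w,y']=\Lambda[y']+pA$.*

*Proof of Lemma 2.* We use Newton's method. The polynomial $\nu=Z-\Theta\Phi$ satisfies $\nu(w)=w$ and $\nu'(w)=0$. So there is $c\ge 0$ such that $\nu(w+p^NA)\subset w+p^{2N-c}A$ for all $N\geq 0$. Put $y'=w+p^{c+1}y$. The iterates $\nu(y'),\nu(\nu(y')),\dots$ lie in $\Lambda[y']$ and converge $p$-adically to $w$. Hence $\Lambda[y']$ is dense in $\Lambda[w,y']=A[1/p]$. $\square$

We return to Theorem 1. By I and Proposition 1,
$$A/pA=\prod_i\mathbb C[z,s]/(s^{n_i}).$$
Let $f_0,h_0\in A$ restrict on the $i$-th factor to $z$ and $i+s$, respectively. They generate $A/pA$, and $A/pA$ is finite over $\mathbb C[f_0]$.

By Lemma 2 there is $f\in w+\Lambda[y']$ with $f-f_0\in pA$. In particular $f\in A$. The ring $B=\mathbb C[x,y',f]$ satisfies the assumptions of Lemma 1. Thus $A=\mathbb C[x,y',f,h]$. $\square$

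**Corollary 1.** *If $S\in\mathcal A\setminus\mathcal H$, then the embedding dimension of $S\times\mathbb C^n$ is exactly $n+4$, for every $n\ge0$.*

*Proof.* Theorem 1 gives the upper bound. A smooth affine hypersurface has trivial canonical class, while $K(S)\ne0$ by [BML1], Lemma 4. $\square$

So the embedding dimension of $S\in\mathcal A$ is $2$ for the plane, $3$ for the rest of $\mathcal H$, and $4$ in all other cases.

## 4. Characterization of equivalent surfaces

We begin with the new invariant. It plays the role which Reidemeister torsion plays for lens spaces (see [Mil]).

Let $G=\mu_d$ with $d>1$. For a representation $W$ of $G$, let $[W]$ be its class in the free abelian group on the nontrivial characters; trivial summands are ignored. For a smooth projective $G$-variety $V$ put
$$\Psi(V)=\sum_Z e(Z)\,[T_{p_Z}V].$$
Here $Z$ runs over the connected components of the fixed locus $V^G$, $p_Z\in Z$, and $e$ is the Euler characteristic.

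**Proposition 2.** *The function $\Psi$ extends to an additive invariant of quasi-projective $G$-varieties, and*

a) *$\Psi(V\times\mathbb C)=\Psi(V)$, if $G$ acts trivially on $\mathbb C$;*

b) *$\Psi(G\times\mathbb C)=0$;*

c) *$\Psi(\mathbb C^*)=[\chi]+[\chi^{-1}]$, if $G$ acts on $\mathbb C^*$ by a faithful character $\chi$.*

*Proof of Proposition 2.* By III we have to check that $\Psi(V')-\Psi(E)=\Psi(V)-\Psi(C)$. View $\Psi(V)$ as the integral of $[T_pV]$ over $V^G$ with respect to the Euler characteristic. The fixed points outside $C$ contribute equally to both sides.

Let $p\in C^G$, and let $N=\bigoplus N_\chi$ be the normal space to $C$ at $p$. The contribution of $p$ to the right side is $[N]$. The fixed points over $p$ form the union of the spaces $\mathbb P(N_\chi)$. Along $\mathbb P(N_\chi)$ the normal line to $E$ has character $\chi$. So these points contribute $\sum\dim N_\chi\,[\chi]=[N]$ to the left side.

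Both sides of a) are additive in $V$, so we may take $V$ smooth and projective. Then $\Psi(V\times\mathbb P^1)=2\Psi(V)$, which gives a). Part b) follows from a) and $\Psi(G)=0$. For c), use $\Psi(\mathbb P^1)=[\chi]+[\chi^{-1}]$ and the fact that $\Psi$ of a point is zero. $\square$

To construct isomorphisms we describe $\mathcal O(S\times\mathbb C^2)$ by valuations. For $0\le j\le3$ put
$$T_j=\mathbb C[z_1,\dots,z_j]((s)),\qquad R_j=\mathbb C[x^{\pm1},y_1,\dots,y_j],$$
and let $\omega=x^{-1}dx\wedge dy_1\wedge dy_2\wedge dy_3$. The rings $T_j$ carry the $s$-adic order and topology. The symbol $O(s^N)$ means an element of $T_3$ of order at least $N$.

Suppose that $s'=cs+O(s^2)$ with $c\in\mathbb C^*$, and that $z'_1,z'_2,z'_3\in\mathbb C[z][[s]]$ reduce modulo $s$ to coordinates of $\mathbb C[z]$. Then $T_3=\mathbb C[z']((s'))$. Such a change of parameters preserves the orders of functions and of 4-forms, and we use it freely.

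**Definition.** A *cell* is a substitution $R_3\to T_3$ of the form
$$x=s^m,\qquad y_j=c_j+s^{r_j}z_j,\qquad m>0,\quad r_j\in\mathbb Z,\quad c_j\in T_{j-1}.$$
It defines a valuation $v=\operatorname{ord}$ of the fraction field of $R_3$. Its *multiplicity* is $m$. Its *level* is $r_1+r_2+r_3-1$, which is the order of $\omega$. Its *discs* are the $m$ sets of Puiseux series
$$c_1(\varepsilon x^{1/m})+(\text{terms of order}\ge r_1/m\text{ in }x),\qquad\varepsilon\in\mu_m .$$
A family of $q$ cells is *admissible* if $R_1$ is dense in $T_1^q$.

**Proposition 3.** *If the $\sum m_i$ discs of a family of cells are pairwise disjoint, then the family is admissible.*

*Proof of Proposition 3.* Let $M$ be a common multiple of the $m_i$, and let $L=\mathbb C((x^{1/M}))$. The ring $L\otimes_{\mathbb C((x))}T_1^q$ is a product of copies of $\mathbb C[z_1]((x^{1/M}))$, one for each disc. It is enough to show that $L[y_1]$ is dense in this product. Indeed, we can then average over the Galois group and approximate the coefficients by Laurent polynomials.

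We use induction on the number of discs. For one disc the claim is clear. If there are several, make an affine change of $y_1$ over $L$ after which all centers have order $\ge0$ and their constant terms are not all equal. The discs are disjoint, so on each of them $y_1$ is a constant plus terms of positive order.

Group the discs according to this constant. A Lagrange polynomial in $y_1$ agrees with the idempotent of a given group up to terms of positive order. Its iterates under $e\mapsto3e^2-2e^3$ converge to that idempotent. So the closure of $L[y_1]$ is a product over the groups, and induction applies to each factor. $\square$

For surfaces, the next two propositions are a weak form of [Du3], Theorem 13. We need them for more general cells. The idea of moving the fiber components independently by shears comes from [FKZ1].

**Proposition 4.** *Let $v_1,\dots,v_q$ come from an admissible family of cells with multiplicities $m_i$ and levels $k_i$. Up to isomorphism, the ring*
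$$A(m,k)=\{f\in R_3:\ v_i(f)\ge0\text{ for all }i\}$$
*depends only on $m$ and $k$.*

*Proof of Proposition 4.* The closure of $R_2$ in $T_2^q$ contains $T_1^q$ and $y_2$, hence $z_2$. So $R_2$ is dense. We use two changes of coordinates, both of which keep $x$, $y_1$ and the levels.

A) Add to $y_2$ an element of $R_1$, and then to $y_3$ an element of $R_2$. By density we can give $c_2$ and $c_3$ any prescribed values in $T_0$, independently in each cell. The errors are absorbed into $z_2$ and $z_3$.

B) Suppose that $c_2=c_3=0$ in all cells, and choose integers $e_i$. The family of matrices $\operatorname{diag}(s^{e_i},s^{-e_i})$ is a product of elementary matrices over $T_0^q$. So it can be approximated by a matrix from $SL_2(R_1)$. Apply this matrix to $(y_2,y_3)$. In the $i$-th cell the new coordinates are
$$s^{r_2+e_i}(z_2+O(s)),\qquad s^{r_3-e_i}(z_3+O(s)).$$
Thus we can prescribe $r_2$ in each cell.

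Using A, B and A again, we get $y_2=s^{-2}(i+s)+z_2$ and $c_3=0$ in the $i$-th cell. Now all the $c_j$ lie in $T_0$, so we may interchange $y_1$ and $y_2$. The resulting family is admissible by Proposition 3. Applying A and B once more, we reach
$$x=s^{m_i},\quad y_1=s^{-2}(i+s)+z_1,\quad y_2=z_2,\quad y_3=s^{k_i+1}z_3 .$$
These cells depend only on $m$ and $k$. $\square$

The ring $A(m,k)$ does not change when the cells are permuted. Replacing $y_3$ by $xy_3$ shows that
$$A(m,k)\cong A(m,k+m).\tag1$$

**Proposition 5.** *Let $S\in\mathcal B$ have the vectors $m,k$. Then $\mathcal O(S\times\mathbb C^2)\cong A(m,k)$. More generally, for a divisor $D_r=\sum r_iF_i$,*
$$\Big(\bigoplus_{j\ge0}H^0(S,jD_r)\,y_3^j\Big)[y_2]\cong A(m,k+r).$$

*Proof of Proposition 5.* Complete along $F_i$ as in Proposition 1, with $x=s^{m_i}$. By the definition of $k_i$, the derivative $\partial y/\partial z$ is $s^{k_i+1}$ times a unit of $\mathbb C[z][[s]]$. Hence $y=c(s)+s^{k_i+1}z_1$, where $z_1$ is a nonzero constant multiple of $z$ modulo $s$.

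Put $y_1=y$, $y_2=z_2$ and $y_3=s^{r_i}z_3$. These cells have levels $k_i+r_i$ and define the ring on the left. They are admissible because $\mathcal O(S)$ maps onto $\prod\mathbb C[z][[s]]/(s^{Nm_i})$ for every $N$. $\square$

**Theorem 2.** *For $S,S'\in\mathcal B$, and in particular for $S,S'\in\mathcal A$, the following conditions are equivalent:*

1. *$S\times\mathbb C^n\cong S'\times\mathbb C^n$ for some $n$;*
2. *$S\times\mathbb C^2\cong S'\times\mathbb C^2$;*
3. *there is an isomorphism $\operatorname{Pic}S\to\operatorname{Pic}S'$ which takes $K(S)$ to $K(S')$ and $\tau(S)$ to $\pm\tau(S')$;*
4. *$S$ and $S'$ have the same type.*

*Proof of Theorem 2.* The implications $2\Rightarrow1$ and $3\Rightarrow4$ are clear. An isomorphism of cylinders identifies the Picard groups and the canonical classes, so $1\Rightarrow3$ follows from the next lemma. The lemma also shows that $\pm\tau(S)$ does not depend on the pencil.

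**Lemma 3.** *An isomorphism $S\times\mathbb C^n\cong S'\times\mathbb C^n$ takes $\tau(S)$ to $\pm\tau(S')$.*

*Proof of Lemma 3.* We may assume that $d>1$. Identify both cylinders with one variety $W$. Let $\tilde W$ be the normalization of $W$ in the field obtained by adjoining $\xi=x^{1/d}$. The group $G=\mu_d$ acts on $\xi$ by a faithful character $\chi$.

The covering $\tilde W\to W$ is unramified, since $d$ divides every $m_i$. Over $\{x\ne0\}$ it is $\mathbb C^*\times\mathbb C^{n+1}$, with $G$ acting only on the coordinate $\xi$. Over each $F_i\times\mathbb C^n$ it is $G\times\mathbb C^{n+1}$. By Proposition 2,
$$\Psi(\tilde W)=[\chi]+[\chi^{-1}].$$

We have $\tau(S')=j\tau(S)$ with $j$ prime to $d$. The units on $W$ are constant, so $x'=x^jf^d$ for a rational function $f$. Hence the covering defined by $x'$ is the same $\tilde W$, and $G$ acts on $\xi'=\xi^jf$ by $\chi^j$. The same computation for $S'$ gives $\Psi(\tilde W)=[\chi^j]+[\chi^{-j}]$. Therefore $j\equiv\pm1\pmod d$. $\square$

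For $4\Rightarrow2$ we must show that $A(m,k)$ depends only on the type. We take a ring defined by one cell in two different ways, and add cells which suit both descriptions.

**Lemma 4.** *Let $(x,y_1,y_2,y_3)$ and $(x',y'_1,y'_2,y'_3)$ be two coordinate systems of one field. Assume the following.*

(i) *Each system has a cell of multiplicity $a$ with pairwise disjoint discs. These cells have levels $k_1$ and $k_1'$ and define the same subring $B$.*

(ii) *The triples $(x,y_2,y_3)$ and $(x',y'_2,y'_3)$ generate the function field of one variety $Y$, and each of them identifies $Y$ with an open subset of $\mathbb C^*\times\mathbb C^2$.*

(iii) *$y_1'=\lambda_1y_1+\lambda_0$, where $\lambda_1\in\mathcal O(Y)^*$ and $\lambda_0\in\mathcal O(Y)$.*

*Then $\omega'=J\omega$ with $J\in\mathcal O(Y)^*$. Let $\gamma_2,\dots,\gamma_q$ be points of $Y$ with values in $T_0$, at which $x$ and $x'$ have positive orders $m_i$ and $m_i'$. Put $m_1=m_1'=a$. Then, for all integers $k_2,\dots,k_q$,*
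$$A(m,k)\cong A(m',k'),\qquad\text{where } k_i'=k_i+\operatorname{ord}J(\gamma_i)\ \text{ for } i\ge2 .$$

*Proof of Lemma 4.* The claim about $J$ follows from (ii) and (iii). Fix $\gamma=\gamma_i$ and omit the index. Choose $s$ so that $x(\gamma)=s^m$, and substitute
$$x=s^m,\qquad y_j=y_j(\gamma)+s^C\pi_j\quad(j=2,3).$$
Let $\Lambda=\mathbb C[[s,\pi_2,\pi_3]]$. Fix $C$ so large that $y_2',y_3',\lambda_0$ lie in $\Lambda[1/s]$, and each of $x',\lambda_1,J$ is a power of $s$ times a unit of $\Lambda$. This is possible because all these functions are regular at $\gamma$ and the last three do not vanish there.

Then $x'=s'^{\,m'}$, where $s'/s$ is a unit of $\Lambda$. So $\Lambda=\mathbb C[[s',\pi_2,\pi_3]]$, and
$$(y_2',y_3')=c'+M\pi+(\text{terms of degree}\ge2\text{ in }\pi).$$
Here $c'$ and the matrix $M$ have entries in $\mathbb C((s'))$, and $M$ is invertible by (ii).

Now take a large $N$ and constants $\alpha,\beta$, and put
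$$\pi_j=s^Nz_j,\qquad y_1=s^{r-2}(\alpha+\beta s+s^2z_1),\qquad r=k+1-2(C+N).$$
This is a cell of multiplicity $m$ and level $k$ for the first system. We check that it is also a cell for the second.

For large $N$ we have $(y_2',y_3')=c'+s'^NM\cdot(z_2',z_3')$, where $z_j'=\mathrm{const}\cdot z_j+O(s)$ with a nonzero constant. Column operations over $\mathbb C[[s']]$ make $M$ lower triangular, with powers of $s'$ on the diagonal. They amount to a change of the parameters $z_2',z_3'$. So $y_2'$ and $y_3'$ have the required form.

Let $r'=r+\operatorname{ord}\lambda_1(\gamma)$. For $N\ge3$, every element of $\Lambda$ becomes, modulo $s^3$, a polynomial in $s'$ with constant coefficients. Also $\lambda_0=O(s^{r'+1})$ for large $N$, since $r'\to-\infty$. Therefore
$$y_1'=s'^{\,r'-2}(\alpha'+\beta's'+s'^2z_1').$$
Here $z_1'$ is an affine non-constant function of $z_1$ modulo $s$, and $(\alpha',\beta')$ is an invertible linear function of $(\alpha,\beta)$. Thus we have a cell of multiplicity $m'$ for the second system. Its level is the order of $J\omega$, which is $k+\operatorname{ord}J(\gamma)$.

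Do this for all $i\ge2$, with general $\alpha_i,\beta_i$. In both systems all discs are then disjoint:

- the discs of one new cell differ in one of their first two terms;
- the discs of different new cells have different leading terms;
- for large $N$, the series in the new discs have smaller order than any series in the discs from (i).

By Proposition 3 both families are admissible. Both define the ring $\{f\in B: v_i(f)\ge0\text{ for }i\ge2\}$. $\square$

Let $\Gamma\in GL_q(\mathbb Z)$ be the matrix which adds the first entry of a vector to the second.

**Lemma 5.** $A(m,k)\cong A(\Gamma m,\Gamma k)$.

*Proof of Lemma 5.* Put $a=m_1$ and fix $b>0$. We find an integer $e\geq0$, depending only on $a$ and $b$, such that
$$A(m,k)\cong A(\Gamma^jm,\Gamma^jk)\quad\text{for } j=e,\ e+1,\quad\text{whenever } m_2\equiv b\pmod a .\tag2$$
The lemma follows by applying (2) with $j=e+1$ to $(m,k)$, and with $j=e$ to $(\Gamma m,\Gamma k)$. By (1) we may assume that $n=k_1>0$.

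*Step 1: the ring $B$.* Write $b/a=b_0/a_0$ in lowest terms. Choose a large $L$, prime to $a$, with $Lb_0=a_0M+1$ for an integer $M>b_0$. Put
$$\theta(w)=w^{a_0}+w^L,\qquad P(Z)=\prod_{\varepsilon\in\mu_a}(Z-\theta(\varepsilon w))\in\mathbb C[w^a][Z].$$
The roots of $P$ are distinct, so its discriminant $\Delta\in\mathbb C[w^a]$ is nonzero. Consider the smooth ring
$$\tilde B=\mathbb C[\xi,u,u_1,w,z]/(\xi^nu_1-u^a+1).$$
Give $\xi,u,u_1,w,z$ the weights $1,-1,-n,1,-1$, and let $B$ be the ring of $\mu_a$-invariants. Put
$$\zeta=\theta(uw)+\xi z,\qquad x=\xi^a,\quad y_1=\xi u,\quad y_2=w/\xi,\quad y_3=\zeta .$$

Then $B[1/x]=R_3$. The components $\{\xi=0,\ u=\varepsilon\}$ of the divisor $(\xi)$ are reduced and form one orbit. So $B$ is defined by the single cell obtained from
$$\xi=s,\quad u=1+s^nz_1,\quad w=z_2,\quad z=z_3 .$$
This cell has multiplicity $a$, level $n$ and disjoint discs. The form $\Omega=\xi^{-n}d\xi\wedge du\wedge dw\wedge dz$ is regular and nowhere zero on $\operatorname{Spec}\tilde B$, and $\omega=\mathrm{const}\cdot\xi^n\Omega$.

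*Step 2: an automorphism of $B$.* We apply Danielewski's trick over the $w$-line; compare [BML2]. Let $Q\in\mathbb C[w,1/\Delta][Z]$ be the polynomial of degree less than $an$ such that
$$Q\equiv\varepsilon\pmod{(Z-\theta(\varepsilon w))^n}\quad\text{for all }\varepsilon\in\mu_a .$$
By uniqueness it has weight $-1$. Comparing orders along the components of $(\xi)$, we get
$$\eta=P(\zeta)/\xi\in\tilde B,\qquad t=(u-Q(\zeta))/\xi^n\in\tilde B[1/\Delta].$$
Both functions are homogeneous, and $\eta$ has weight $-1$.

Conversely, $u=Q(\zeta)+\xi^nt$. The polynomial $Q^a-1$ is divisible by $P^n$, and $Z-\theta(Q(Z)w)$ is divisible by $P$. So $u_1$ and $z$ are also polynomials in $\xi,\eta,\zeta,t$ over $\mathbb C[w,1/\Delta]$. Comparing dimensions, we obtain
$$\tilde B[1/\Delta]=\mathbb C[w,1/\Delta][\xi,\eta,\zeta,t]/(\xi\eta-P(\zeta)).$$

This ring has the *lnd* $\partial=\eta\,\partial_\zeta+P'(\zeta)\,\partial_\xi$. For large $N$ the derivation $\Delta^N\partial$ preserves $\tilde B$. Let $\sigma$ be the order of $\Delta^N$ at $w=0$, and let $C$ be a large multiple of $a$. Put
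$$H=\Delta^Nw^{Cm_2-\sigma}\eta^{Cb}.$$
Then $H$ has weight $0$, and $(H/\eta)\partial$ is a $\mu_a$-invariant *lnd* of $\tilde B$. Denote by primes the images under its exponential. This automorphism fixes $w,\eta,t$, and
$$\zeta'=\zeta+H,\qquad \xi'=P(\zeta')/\eta .$$

The primed coordinates satisfy (i) of Lemma 4, with $k_1'=n$. Condition (ii) holds for
$$Y=\{(\eta,w,\zeta):\ \Delta\,\eta\,P(\zeta)P(\zeta')\ne0\}/\mu_a .$$
Condition (iii) follows from $y_1=\xi Q(\zeta)+\xi^{n+1}t$ and the same formula for $y_1'$. The units of $\tilde B$ are constant, so $J=\mathrm{const}\cdot(\xi'/\xi)^n$. Thus in Lemma 4 we get
$$k_i'=k_i+k_1(m_i'-m_i)/a .\tag3$$

*Step 3: the points.* We give each point by the values of $w,\eta,\zeta'$. It is defined over $T_0$ as soon as $w^a$, $w\eta$ and $\zeta'$ lie in $T_0$.

For $i\ge3$ take $\eta=s^{-m_i/a}$, $w=s^{m_i/a+N'}$ and $\zeta'=1$, with $N'$ large. Then $H$ has positive order, so $P(\zeta)$ and $P(\zeta')$ have order $0$. Both $x$ and $x'$ have order $m_i$.

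For $i=2$ take $\eta=s^{-m_2/a}$, $w=s^{b/a}$, and $\zeta'\in T_0$ of positive order. Then $H$ has order $0$, and so do $\zeta$ and $P(\zeta)$. Hence
$$\operatorname{ord}x=m_2,\qquad\operatorname{ord}x'=m_2+a\operatorname{ord}P(\zeta').$$
The roots of $P$ are $\varepsilon^{a_0}s^{b_0}+\varepsilon^Ls^{M+1/a_0}$, and exactly $a_0$ of them have $\varepsilon^{a_0}=1$. Put $e=a_0M+(a-a_0)b_0$. Then
$$\operatorname{ord}P(s^{b_0}+s^M)=e,\qquad\operatorname{ord}P(s^{b_0})=e+1 .$$
These two choices of $\zeta'$, together with Lemma 4 and (3), give (2). $\square$

**Lemma 6.** *If $m=a\mathbf 1$, then $A(m,k)\cong A(m,-k)$ and $A(m,k)\cong A(m,k-2k_1\mathbf 1)$.*

*Proof of Lemma 6.* Let $S$ be the quotient of $\{\xi\eta=\prod_{i=1}^q(u^i_*)\}$, where $u^i_*=u^a-i$, by the free $\mu_a$-action with weights $1,-1,-1$ on $\xi,\eta,u$. It has two pencils, with coordinates
$$(x,y)=(\xi^a,\xi u),\qquad(x',y')=(\eta^a,u/\eta).$$
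Their vectors are $(m,\mathbf 1)$ and $(m,-\mathbf 1)$. Their fiber components satisfy $F_i+F_i'=(u^a-i)$, so $\sum r_iF_i$ is linearly equivalent to $-\sum r_iF_i'$. Proposition 5 gives $A(m,\mathbf 1+r)\cong A(m,-\mathbf 1-r)$ for all $r$. This is the first isomorphism.

For the second, put $j=2a+1-k_1$. Let $B$ be the ring of invariants of
$$\mathbb C[\xi,\eta,u,w,t]/(\xi\eta-u^a+1),$$
with weights $1,-1,-1,j,0$. Consider the two systems
$$x=\xi^a,\quad y_2=\xi u,\quad y_1=y_2+x^2t,\quad y_3=w\xi^{-j};$$
$$x'=\eta^a,\quad y_2'=u/\eta,\quad y_1'=y_2'+x'^2t,\quad y_3'=w\eta^{j}.$$

Substitute $u=1+sz$, together with $\xi=s$ or $\eta=s$. In suitable parameters we get the cells
$$y_1=s+s^2z_1,\quad y_2=y_1+s^{2a}z_2,\quad y_3=s^{-j}z_3;$$
$$y_1'=s^{-1}+z_1,\quad y_2'=y_1'+s^{2a}z_2,\quad y_3'=s^{j}z_3 .$$
Each of them defines $B$ and has disjoint discs. Their levels are $k_1$ and $k_1'=4a-k_1$.

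Lemma 4 applies to $Y=\{(\xi,\eta,u,w):\xi\eta=u^a-1\ne0\}/\mu_a$, with $J=\pm\eta^{k_1'}/\xi^{k_1}$. For every $\gamma_i$ take the point $\xi=\eta=s$, $u=(1+s^2)^{1/a}$, $w=0$. We get $k'=k+(4a-2k_1)\mathbf 1$, and (1) finishes the proof. $\square$

We return to Theorem 2. By Lemma 5 and permutations, we may add any entry to another one, simultaneously in $m$ and $k$. We may also subtract it, provided that $m$ stays positive. These operations preserve the type. By the Euclidean algorithm we may therefore assume that $m=d\mathbf 1$.

Put $\delta=(k_2-k_1,\dots,k_q-k_1)$. Then $g$ is the greatest common divisor of the entries of $\delta$, and $\kappa\equiv k_1\pmod{\gcd(d,g)}$. The following changes of $k$ preserve $A(m,k)$.

a) *Changing the sign of $k_1$, or of $\delta$, separately.* This follows from Lemma 6.

b) *Adding $d$ to $k_1$ while keeping $\delta$.* This is (1).

c) *Adding one entry of $\delta$ to another while keeping $k_1$.* For distinct $i,l\ge2$, add the $i$-th entry to the $l$-th, and then subtract the first entry from the $l$-th. The vector $m$ returns to $d\mathbf 1$.

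By a) and c) we can make $\delta=(g,0,\dots,0)$ without changing $k_1$. If $q\ge2$, interchange the first two cells and normalize $\delta$ again. This replaces $k_1$ by $k_1+g$.

So $A(m,k)$ depends only on $q$, $d$, $g$ and $\pm k_1\bmod\gcd(d,g)$, that is, on the type. Proposition 5 now gives $4\Rightarrow2$. $\square$

**Remark.** By Danielewski's examples, the factor $\mathbb C^2$ in condition 2 cannot be removed. We have not decided whether it can always be replaced by $\mathbb C$.

## 5. Corollaries for surfaces with $AK(S)=\mathbb C$

**Theorem 3.** *The equivalence classes of surfaces from $\mathcal A$ are in bijection with the types $(q,d,g,\pm\kappa)$ such that*
$$q\ge1,\quad d\ge1,\quad g\ge0,\quad g=0\text{ if }q=1,\quad\gcd(d,g,\kappa)=1 .$$

*Proof of Theorem 3.* By Theorem 2 we only have to find which types occur. Note that $\gcd(d,g,\kappa)$ is the greatest common divisor of all the $m_i$ and $k_i$.

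*The condition is necessary.* Let $S\in\mathcal A$, and suppose that a prime $p$ divides all the $m_i$ and $k_i$. Complete $S$ as in II. The closures $\bar F_i$ are tips of the dual graph of the fiber over $0$. So a component of this fiber belongs to the zigzag if it is not a tip, or if its multiplicity is prime to $p$.

The component $E_1$ which meets $D$ has multiplicity $1$, and the fiber can be contracted onto it. Choose $y$ to be a fiber coordinate on the resulting $\mathbb P^1$-bundle, with its pole on $D$. This changes $k$ only by a multiple of $m$. For a fiber component $C$ put
$$u(C)=\big(\operatorname{ord}_Cx,\ 1+\operatorname{ord}_C(x^{-1}dx\wedge dy)\big).$$
Then $u(E_1)=(1,0)$. Blowing up a node $C'\cap C''$ creates a curve with vector $u(C')+u(C'')$. Blowing up a point which lies on $C'$ alone creates a curve with vector $u(C')+(0,1)$; we call such a blow-up *outer*.

The tip $\bar F_1$ is created by an outer blow-up on a curve $C$ with $u(C)=(m_1,k_1)\equiv0\pmod p$. This curve is not a tip, so it belongs to the zigzag. Consider the shortest sequence of blow-ups which creates $C$.

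If all outer blow-ups in this sequence were made on curves of multiplicity prime to $p$, then by induction $\det(u(C'),u(C''))$ would be prime to $p$ for all adjacent curves. This contradicts $u(C)\equiv0$.

So consider the first outer blow-up made on a curve $C'$ of multiplicity divisible by $p$. Every curve created before it either has multiplicity prime to $p$ or comes from a node. Hence all these curves belong to the zigzag. The curve $C'$ itself comes from a node, so it has two neighbors among them, and $C$ lies on a third branch at $C'$. Thus the zigzag branches at $C'$, which is impossible.

*The condition is sufficient.* Represent $\kappa$ by an integer prime to $d$. Let $j$ be the product of the primes which divide $d$ but not $g$. Put
$$(m_i,k_i)=(d,\kappa)\ \text{ for } i\ne2,\qquad(m_2,k_2)=(jd,\ j\kappa+g).$$
These vectors are primitive, and $(m,k)$ has the given type.

Take a smooth complete toric surface with torus coordinates $x,y$, whose rays are $(0,\pm1)$, $(-1,0)$, and rays in the right half-plane including all the $(m_i,k_i)$. Blow up $q$ distinct points, the $i$-th one being a general point of the divisor of the ray $(m_i,k_i)$. Let $S$ be the complement of the proper transforms of all toric divisors except that of $(0,1)$. The removed curves form a zigzag.

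The function $x$ is a line pencil on $S$, and $\{x\ne0\}=\mathbb C^*\times\mathbb C$. The components $F_i$ are the exceptional curves, each with one point deleted. The orders of $x$ and of $x^{-1}dx\wedge dy$ along $F_i$ are $m_i$ and $k_i$.

The zigzag contains a fiber and a section, so it supports an effective divisor which is positive on each of its components. Since $S$ contains no complete curves, this divisor is ample by Nakai's criterion. Hence $S$ is affine. Its units are constant, so $S\in\mathcal A$ by II. $\square$

The class $\mathcal H$ corresponds to $d=1$, $g=0$. The opposite case $q=1$ contains the example from the Introduction.

**Corollary 2.** *The surfaces $S_{d,j}$ and $S_{d,j'}$ are equivalent if and only if $j'\equiv\pm j\pmod d$, and then they are isomorphic. In particular, the Picard group and the canonical class do not determine the cylinders over surfaces from $\mathcal A$.*

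*Proof.* The action defining $S_{d,j}$ is free, and $\xi^d$, $\eta^d$ are two different line pencils over $\mathbb C$. So $S_{d,j}\in\mathcal A$. For $x=\xi^d$ and $y=u\xi^{-j}$ we find $q=1$, $m_1=d$ and $k_1=-j$. Hence the canonical class generates $\operatorname{Pic}S_{d,j}=\mathbb Z/d$, and the type is $(1,d,0,\pm j)$. Now apply Theorem 2. Interchanging $\xi$ and $\eta$ gives $S_{d,j}\cong S_{d,-j}$. $\square$
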